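\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Legendre-signed partition numbers, uniformly in the prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$ with Legendre symbol $\chi_p$, let
\[
\fp(n,\chi_p)=\sum\chi_p(a_1)\chi_p(a_2)\cdots\chi_p(a_k),
\]
the sum running over the partitions $(a_1,\ldots,a_k)$ of $n$. Daniels gave asymptotic formulae for these numbers when $p$ is fixed. We prove a formula that is uniform over all odd primes, with no relation imposed between $p$ and $n$. Its main terms come from at most four roots of unity, namely $\pm1$ and $e^{\pm2\pi i/5}$, and its error is $O(n^{-1/2})$ times the largest main term.

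We then find the exact ranges in which Daniels' formulae hold uniformly. The threshold has order $p^{5/2}$ when $p\equiv3\pmod4$, and order $p^2\log^2p$ when $p\equiv1\pmod4$. We also show that, for $p\equiv3\pmod8$, positivity of $\fp(n,\chi_p)$ beyond a fixed power of $p$ is equivalent to the absence of Siegel zeros.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{partition} of $n$ is a nonincreasing tuple $(a_1,\ldots,a_k)$ of positive integers with sum $n$. Given $f:\mathbb N\to\{0,\pm1\}$, the $f$-\emph{signed partition number} $\fp(n,f)$ is the sum of $f(a_1)\cdots f(a_k)$ over these tuples. Daniels introduced these numbers and studied them for the M\"obius and Liouville functions \cite{DM}, and for the Legendre symbol $\chi=\chi_p$ \cite{DL}. He later obtained exact series for $p=5,13,17$ \cite{D17}.

Throughout, $p$ is an odd prime and $e(\alpha)=e^{2\pi i\alpha}$. For $|z|<1$ we write
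\[
\Phi(z)=\sum_{n\ge0}\fp(n,\chi)z^n=\prod_{m\ge1}\frac1{1-\chi(m)z^m}=e^{\Psi(z)},
\qquad
\Psi(z)=\sum_{k,m\ge1}\frac{\chi^k(m)}kz^{mk},
\]
and we put
\[
\kappa=\pi\sqrt{2/3},\qquad \fc=\tfrac{\pi^2}{24}(1-\tfrac1p),\qquad L_r=L(r,\chi),\qquad L_r'=L'(r,\chi).
\]
Hardy and Ramanujan \cite{HR} showed that $\log\fp(n,1)\sim\kappa\sqrt n$. For \emph{fixed} $p\ne5$ with $p\not\equiv1\pmod8$, Daniels \cite[Thm.~1.1]{DL} proved that
\begin{equation}\label{Dlog}
\log\fp(n,\chi_p)\sim\tfrac12\kappa\sqrt{(1-\tfrac1p)n}=2\sqrt{\fc n}.
\end{equation}
This follows from his main result \cite[Thms.~1.3, 1.5 and sec.~10]{DL}, which we state as follows. Let $\tau=\sqrt{\fc/n}$, and let
\begin{gather*}
u_+(t)=\tfrac12L_0\log(2/t)+\tfrac12L_0',\qquad u_-(t)=2\chi(2)u_+(2t)-u_+(t),\\
D=\Big(\frac{p-1}{384p^2}\Big)^{1/4}n^{-3/4}e^{2\sqrt{\fc n}},\qquad D_\pm=De^{u_\pm(\tau)}.
\end{gather*}
Then for fixed $p\neq5$ one has\footnote{In the constant $\mathfrak a_p$ of \cite[Thm.~1.5]{DL}, the fraction $384/(p-1)$ should read $384/(p(p-1))$.}
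\begin{equation}\label{Dform}
\fp(n,\chi_p)=D_++(-1)^nD_-+o(D_++D_-),
\end{equation}
the error being $O_p(n^{-1/5}D_+)$. For $p=5$ there are two further main terms, coming from $z=e(\pm\frac15)$.

We know of no earlier result in which $p$ may grow with $n$. The formulae must change when it does, since $\fp(n,\chi_p)=\fp(n,1)$ if the least nonresidue modulo $p$ exceeds $n$. Two short character sums account for the change in the growth rate. Let
\[
\mu=\frac1{\sqrt n}\sum_{m\le\sqrt n}\chi_p(m),\qquad
\nu=\frac5{4\sqrt n}\sum_{m\le\sqrt n}\chi_p(m)\chi_5(m),
\]
and define
\[
V_1=1+3\mu,\quad V_{-1}=1+3(\chi_p(2)-1)\mu,\quad V_{e(\pm1/5)}=\frac{1+24\nu}{25},\quad V=\max(V_1,V_{-1}).
\]
Trivially $1\le V\le7$.

\begin{theorem}\label{thm:log}
Fix $\delta>0$. As $n\to\infty$ through even integers, uniformly for all odd primes $p$ with $\nu\le1-\delta$, one has $\fp(n,\chi_p)>0$ and
\[
\log\fp(n,\chi_p)\sim\tfrac12\kappa\sqrt{(1-\tfrac1p)Vn}.
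\]
The bound $|\fp(n,\chi_p)|\le\exp((2+o(1))\sqrt{\fc Vn})$ holds uniformly with no restriction on $p$ or on the parity of $n$.
\end{theorem}

Neither hypothesis in the first assertion can be dropped: $\fp(n,\chi_5)$ vanishes on a progression of even integers \cite{DV}, and $\fp(n,\chi_{17})$ vanishes on a progression of odd integers \cite{D17}.

\begin{corollary}\label{cor:burgess}
Relation \eqref{Dlog} holds as $n\to\infty$ through even integers, uniformly for $p\ne5$ and $n\ge p^{1/2}$.
\end{corollary}

The proof uses only that $\mu,\nu\to0$, so any wider range of cancellation in character sums carries over. For instance, under the Generalized Riemann Hypothesis it suffices that $\log n/\log\log5p\to\infty$, by \cite[Cor.~A]{GSlarge}. In the other direction, if the least nonresidue exceeds $\sqrt n$, then $V=4+o(1)$ and \eqref{Dlog} fails.

Both statements follow from our main theorem. Call $\omega\in\{1,-1,e(\frac15),e(-\frac15)\}$ \emph{principal} if $V_\omega\ge\frac{19}{20}V$, and let
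\[
F_\omega(t)=\Psi(\omega e^{-t})+nt.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and all odd primes $p$. For each principal $\omega$, the function $F_\omega'$ has exactly one zero $t_\omega$ in the disc $|t\sqrt n-1|<\frac34$, and
\begin{equation}\label{main}
\fp(n,\chi_p)=\sum_{\omega\ \mathrm{principal}}\omega^{-n}M_\omega\big[1+O(n^{-1/2})\big],
\qquad M_\omega=\frac{\exp F_\omega(t_\omega)}{\sqrt{2\pi F_\omega''(t_\omega)}},
\end{equation}
with an absolute implied constant. Moreover, $\log|M_\omega|\sim2\sqrt{\fc V_\omega n}$ uniformly in $p$, and $M_\omega>0$ if $\omega=\pm1$.
\end{theorem}

Every completely multiplicative $f:\mathbb N\to\{\pm1\}$ agrees on $[1,n]$ with some $\chi_p$. Thus the four roots of unity that Daniels found for $p=5$ suffice for every such choice of signs. The margin is narrow: the cube roots of unity would also compete if such an $f$ could have mean value $-\frac{16}{21}$. This is excluded by the lower bound $-0.656999\ldots$ of Granville and Soundararajan \cite{GSspec}.

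For $n\ge p^2$ we put \eqref{main} in closed form in Proposition \ref{prop:closed}. This determines exactly how far \eqref{Dform} extends.

\begin{theorem}\label{thm:range}
Let $p\to\infty$ in a fixed class modulo $8$, let $N_p\ge1$, and put
\[
\cE_p(n)=\begin{cases}
p^{5/2}/n&p\equiv3\pmod4,\\
\sqrt p\,\exp(-4\pi\sqrt{6n}/p)&p\equiv5\pmod8,\\
\sqrt p\,\exp(-2\pi\sqrt{6n}/p)&p\equiv1\pmod8.
\end{cases}
\]
Then \eqref{Dform} holds uniformly for $n\ge N_p$ if and only if $\cE_p(N_p)\to0$.
\end{theorem}

\subsection{The case of odd $n$}
For odd $n$ the terms $M_1$ and $M_{-1}$ enter with opposite signs, and positivity sets in much later than in Corollary \ref{cor:burgess}. Let $\fw_p=0$ if $p\equiv7\pmod8$, and let $\fw_p=\max\{0,\log(1/L_1)\}^2$ if $p\equiv5\pmod8$. If $p\equiv3\pmod8$, let $\fw_p$ be the unique positive solution of
\[
\log\fw=\frac{2L_1'}{L_1}+\frac1{\fw L_1}.
\]

\begin{theorem}\label{thm:sign}
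There is an absolute constant $C$ such that, for $p\ne5$ with $p\not\equiv1\pmod8$:
\begin{enumerate}
\item[(a)] $\fp(n,\chi_p)>0$ for all $n\ge Cp^2(1+\fw_p)$, and \eqref{Dlog} holds uniformly in this range;
\item[(b)] $\fp(n,\chi_p)<0$ for all odd $n$ with $Cp^2\le n\le C^{-1}p^2\fw_p$.
\end{enumerate}
\end{theorem}

Thus, whenever $\fw_p$ is large, the last negative term occurs at $n\asymp p^2\fw_p$. This does happen, since $L_1$ takes arbitrarily small values for $p\equiv5\pmod8$ \cite{Jo}.

\begin{corollary}\label{cor:siegel}
For $p\equiv5,7\pmod8$ with $p\neq5$, relation \eqref{Dlog} holds uniformly for $n\ge C'p^2\log^2p$, where $C'$ is absolute. For the primes $p\equiv3\pmod8$, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $A$, one has $\fp(n,\chi_p)>0$ for all these $p$ and all $n\ge p^A$.
\item[(ii)] For some $c>0$, no $L(s,\chi_p)$ has a real zero in $(1-c/\log p,1)$.
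\end{enumerate}
\end{corollary}

If we ignore signs and allow a few exceptions, the range extends almost down to $n=p$, in all four classes modulo $8$.

\begin{theorem}\label{thm:odd}
Fix $\eps>0$, and suppose that $p\to\infty$ and $N/(p\log p)\to\infty$. Then all but $o(N)$ integers $n\le N$ satisfy
\[
\big|\log|\fp(n,\chi_p)|-\tfrac12\kappa\sqrt n\big|\le\eps\sqrt n.
\]
\end{theorem}

\section{Notation and preliminaries}

We write $x=\sqrt n$. The letter $\ell$ denotes a prime, $\xi$ a Dirichlet character, and $\|\alpha\|$ the distance from $\alpha$ to $\mathbb Z$. We write $d\mid q^\infty$ if every prime factor of $d$ divides $q$. For $\xi$ modulo $q$ and an arithmetic function $g$, let
\[
G(c,\xi)=\sum_{b=1}^q\xi(b)e(bc/q),\qquad S_g(y,\alpha)=\sum_{m\le y}g(m)e(m\alpha),\qquad S_g(y)=S_g(y,0).
\]
Partial summation gives, for $\Re t>0$,
\begin{equation}\label{parts}
\Psi(e(\alpha)e^{-t})=\sum_{k\ge1}t\int_0^\infty S_{\chi^k}(y,k\alpha)e^{-kty}\,dy,
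\end{equation}
and the $k$th term has modulus at most $|t|/(k\Re t)^2$. We use the following known results.

\begin{lemma}\label{tools}
Statements {\rm(i)--(iv)} hold uniformly for multiplicative $g$ with $|g|\le1$.
\begin{enumerate}
\item[(i)] {\rm(Montgomery--Vaughan \cite[Cor.~1]{MV77})} If $|\alpha-a/q|\le q^{-2}$, $(a,q)=1$, and $2\le R\le q\le y/R$, then $S_g(y,\alpha)\ll y/\log y+yR^{-1/2}\log^{3/2}R$.
\item[(ii)] {\rm(Hal\'asz; see \cite[Ch.~III.4]{Te})} If $|S_g(y)|\ge\eps y$, then there is a real $v\ll_\eps1$ with $\sum_{\ell\le y}(1-\Re g(\ell)\ell^{-iv})/\ell\ll_\eps1$.
\item[(iii)] {\rm(Hildebrand \cite{HiW}; see also \cite{El})} If $g$ is real, $y\to\infty$, and $\log y'\sim\log y$, then $S_g(y')/y'-S_g(y)/y\to0$.
\item[(iv)] {\rm(Granville--Soundararajan \cite[Thm.~1]{GSspec})} If $g$ is real and completely multiplicative, then $S_g(y)\ge(-0.656999\ldots+o(1))y$.
\item[(v)] {\rm(Burgess \cite{Bu})} For each $\eps>0$ there is $\delta>0$ such that $S_\xi(y)\ll_\eps y^{1-\delta}$ whenever $\xi$ is nonprincipal to a cubefree modulus $q$ and $y\ge q^{1/4+\eps}$.
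\end{enumerate}
\end{lemma}

Uniformity is obtained by compactness. Call a sequence of pairs $(n,p)$ with $n\to\infty$ \emph{standard} if:
\begin{itemize}
\item $p$ is constant or tends to infinity;
\item for each $m$, the value $\chi_p(m)$ is eventually equal to a constant $f(m)$;
\item $S_{\chi\xi}(x)/x$ converges for every $\xi$;
\item the set of principal roots is constant.
\end{itemize}
By a diagonal argument, every sequence with $n\to\infty$ has a standard subsequence. If an assertion of Theorem \ref{thm:main} failed, it would therefore fail along a standard sequence. So it suffices to prove the theorem along each standard sequence, with constants that may depend on the sequence. In sections \ref{sec:major} and \ref{sec:princ} and in the appendix we fix one, and $\fc,\mu,\nu,V_\omega,V$ denote their limits along it.

\subsection*{Structure}
Sections \ref{sec:minor} and \ref{sec:major} treat the minor and major arcs, with a case analysis left to the appendix. Section \ref{sec:princ} proves Theorems \ref{thm:log} and \ref{thm:main}. Section \ref{sec:closed} derives the closed form, from which section \ref{sec:mod8} deduces Theorems \ref{thm:range} and \ref{thm:sign}. Theorem \ref{thm:odd} is proved in section \ref{sec:odd}.

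\subsection*{A comment on methods and scope}
The use of Lemma \ref{tools}(i) on the minor arcs, the splitting of $\Psi$ by the parity of $k$, and the Mellin integral in section \ref{sec:closed} come from \cite{DL}. On the major arcs, \cite{DL} relies on the periodicity of $\chi$, which is of no use when $p$ is large. We use instead the known principle that a single character governs the exponential sums of a multiplicative function; see \cite{BG}.

We do not compute $n_0$. When its main terms nearly cancel, \eqref{main} gives only an upper bound. We do not exclude such cancellation for odd $n$ beyond what is stated in Theorems \ref{thm:sign} and \ref{thm:odd}.

\section{The minor arcs}\label{sec:minor}

We need a form of \cite[Thm.~1.12]{DL} that leaves only boundedly many major arcs.

\begin{lemma}\label{minor}
For each $\eps>0$ there are $Q\ge5$ and $X_0$, independent of $p$, such that
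\[
|\Psi(e(\alpha)e^{-1/X})|\le\eps X
\]
whenever $X\ge X_0$ and $\|q\alpha\|>Q/X$ for all $1\le q\le Q$.
\end{lemma}

\begin{proof}
Fix an integer $K\ge\max(5,4/\eps)$. By Dirichlet's approximation theorem and Lemma \ref{tools}(i), there is $R\ge2$ with the following property: if $y$ is large and $\|q\beta\|>R/y$ for all $q\le R$, then $|S_g(y,\beta)|\le y/K$. Take $Q=RK$. The property then applies to $\beta=k\alpha$ whenever $k\le K$ and $y\ge X/K$.

In \eqref{parts} with $t=1/X$, these $k$ and $y$ contribute at most $\zeta(2)X/K$. The range $k\le K$, $y<X/K$ contributes at most $X/(2K)$, and the terms $k>K$ contribute at most $X/K$. The total is less than $4X/K$.
\end{proof}

\section{The major arcs}\label{sec:major}

\begin{lemma}\label{onechar}
Suppose that $p\to\infty$, and fix $q$. There are a real character $\xi$ modulo $q$ and a number $\theta\in[-\frac23,1]$ such that, for every $u>0$ and every $b$ coprime to $q$,
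\begin{equation}\label{classes}
\frac1{ux}\sum_{\substack{m\le ux\\ m\equiv b\ (q)}}\chi(m)\longrightarrow\frac{\theta\,\xi(b)}q.
\end{equation}
If $\theta=0$, we take $\xi$ to be principal.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2$ be characters modulo $q$ with $|S_{\chi\xi_j}(ux)|\gg x$ along a common subsequence. Let $v_1,v_2$ be the bounded numbers given by Lemma \ref{tools}(ii). We have $\chi^2(\ell)=1$ for $\ell\neq p$, and $1-\Re zw\le2(1-\Re z)+2(1-\Re w)$ for $|z|=|w|=1$. Hence
\[
\sum_{\ell\le ux}\frac{1-\Re\,\xi_1\xi_2(\ell)\ell^{-i(v_1+v_2)}}{\ell}\ll1.
\]
If $\xi_1\xi_2$ were nonprincipal, the left side would be $\log\log x+O(1)$, by the prime number theorem in progressions. So $\xi_1\xi_2$ is principal.

Taking $\xi_1=\xi_2$ shows that $S_{\chi\xi}(ux)=o(x)$ for every nonreal $\xi$. For real $\xi$, Lemma \ref{tools}(iii) shows that $S_{\chi\xi}(ux)/(ux)$ has a limit independent of $u$. By the previous paragraph, at most one of these limits is nonzero; write it as $\theta\phi(q)/q$. Orthogonality now gives \eqref{classes}.

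Finally, let $g$ be completely multiplicative, with $g(\ell)=1$ for $\ell\mid q$ and $g(\ell)=\chi\xi(\ell)$ otherwise. Then $S_g(x)/x=\sum_{d\mid q^\infty}S_{\chi\xi}(x/d)/x\to\theta$. Lemma \ref{tools}(iv) gives $-\frac23\le\theta\le1$.
\end{proof}

For complex $v$ let $\cR(v)=\frac12(|v|+\Re v)$. When $\Re s=\sigma>0$, the point $1/s$ lies on the circle with center and radius $1/(2\sigma)$, so
\begin{equation}\label{circle}
\Re(v/s)\le\cR(v)/\sigma.
\end{equation}

\begin{proposition}\label{major}
For each reduced fraction $a/q$ there is a number $V(a/q)$ such that
\[
x^{-1}\Psi(e(a/q)e^{-s/x})\longrightarrow\fc V(a/q)/s
\]
locally uniformly in $\Re s>0$. If $\omega=e(a/q)$ is principal, then $V(a/q)=V_\omega$. For every other $a/q$ one has $\cR(V(a/q))\le\frac{19}{20}V$.
\end{proposition}

\begin{proof}
We claim that $S_{\chi^k}(ux,ka/q)/(ux)$ has a limit $m_k$ independent of $u>0$. For constant $p$ this follows from periodicity. Suppose that $p\to\infty$. For even $k$, the limit is $1$ if $q\mid k$ and $0$ otherwise. For odd $k$, write $m=dm'$ with $d\mid q^\infty$ and $(m',q)=1$. Since $\sum_{d\mid q^\infty}1/d$ converges, \eqref{classes} gives
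\[
m_k=\frac\theta q\sum_{d\mid q^\infty}\frac{f(d)}dG(kad,\xi).
\]
Dominated convergence in \eqref{parts} now yields the first assertion, with $\fc V(a/q)=\sum_k m_k/k^2$. In particular, when $p\to\infty$,
\begin{equation}\label{Vform}
V(a/q)=\frac{(2,q)^2}{q^2}+\frac{24\,\theta}{\pi^2q}\sum_{k\ \mathrm{odd}}\ \sum_{d\mid q^\infty}\frac{f(d)}{dk^2}G(kad,\xi).
\end{equation}

For $q\le2$, the even $k$ contribute $\fc$ to $\sum m_k/k^2$. For odd $k$ we have $m_k=\mu$ if $q=1$. If $q=2$ we have $m_k=(f(2)-1)\mu$, because $S_\chi(y,\frac12)=2\chi(2)S_\chi(y/2)-S_\chi(y)$. Now $\sum_{k\text{ odd}}k^{-2}=\pi^2/8$, and either $\fc=\pi^2/24$ or $\mu=0$. Hence $V(0)=V_1$ and $V(\frac12)=V_{-1}$.

For $q\ge3$ we show in the appendix that
\begin{equation}\label{claim}
\begin{cases}
V(a/q)=(1+24\nu)/25&\text{if $e(a/q)=e(\pm\frac15)$ and $\nu\ne0$,}\\
\cR(V(a/q))\le\frac{19}{20}V&\text{otherwise.}
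\end{cases}
\end{equation}
Since $e(\pm\frac15)$ is not principal when $\nu=0$, the proposition follows.
\end{proof}

\section{The principal integrals}\label{sec:princ}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma=\sqrt{\fc V}$, and apply Cauchy's formula on the circle $|z|=e^{-\sigma/x}$, where $|z|^{-n}=e^{\sigma x}$. Take $Q$ from Lemma \ref{minor} with $\eps=\sigma^2/2$, and put $X=x/\sigma$ and $Y=2\pi Q\sigma$. The major arcs are
\[
z=e(a/q)e^{-s/x},\qquad s=\sigma+iv,\quad |v|\le Y,\quad q\le Q.
\]
They are disjoint for large $x$, and away from them $|\Psi(z)|\le\sigma x/2$. On a major arc about a nonprincipal root, Proposition \ref{major} and \eqref{circle} give $\Re\Psi(z)\le(\frac{19}{20}+o(1))\sigma x$. Hence
\begin{equation}\label{off}
|\Phi(z)|\le e^{0.96\sigma x}\qquad\text{off the arcs about the principal roots.}
\end{equation}

Let $\omega$ be principal, and put $A=\fc V_\omega$ and $\varphi(s)=F_\omega(s/x)/x$. The arc about $\omega$ contributes
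\begin{equation}\label{arc}
\frac{\omega^{-n}}{2\pi ix}\int_{\sigma-iY}^{\sigma+iY}e^{x\varphi(s)}\,ds.
\end{equation}
By Proposition \ref{major}, $\varphi(s)\to A/s+s$ locally uniformly, together with all derivatives. Also $0.5<\sqrt A\le\sigma<1.7$. By Hurwitz's theorem, $\varphi'$ eventually has exactly one zero $s_\omega=xt_\omega$ in $|s-1|<\frac34$, and
\[
s_\omega\to\sqrt A,\qquad\varphi(s_\omega)\to2\sqrt A,\qquad\varphi''(s_\omega)\to2/\sqrt A.
\]
Thus $\log|M_\omega|\sim2x\sqrt A$; the square root in $M_\omega$ is the principal one. If $\omega=\pm1$, then $s_\omega$ is real by uniqueness, and so $M_\omega>0$.

Move the path in \eqref{arc} to the segment $s=s_\omega+iv$, $|v|\le Y$. On the two connecting segments $\Re\varphi\le\sigma+\sigma^2/Y+o(1)\le\frac32\sigma$. On the new segment,
\[
\Re\big(\varphi(s_\omega+iv)-\varphi(s_\omega)\big)\le-cv^2
\]
for some $c>0$. For small $|v|$ this follows from Taylor's theorem. For the remaining $v$ it holds because the left side tends uniformly to $-\sqrt A\,v^2/(A+v^2)$. So the range $|v|>x^{-2/5}$ is negligible. For $|v|\le x^{-2/5}$, with derivatives taken at $s_\omega$,
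\[
e^{x\varphi(s_\omega+iv)}=e^{x\varphi(s_\omega)-x\varphi''v^2/2}\Big(1-\tfrac i6x\varphi'''v^3+O(xv^4+x^2v^6)\Big).
\]
The odd term integrates to zero. Since $F_\omega''(t_\omega)=x^3\varphi''(s_\omega)$, expression \eqref{arc} equals
\[
\omega^{-n}M_\omega\big[1+O(1/x)\big]+O(e^{3\sigma x/2}).
\]
By \eqref{off}, the rest of the circle contributes $O(e^{1.96\sigma x})$. One of $\pm1$ is principal and has $M_\omega=e^{(2+o(1))\sigma x}$, so these exponential errors are absorbed in \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log} and Corollary \ref{cor:burgess}]
The upper bound follows from Theorem \ref{thm:main}, since $V_\omega\le V+o(1)$ for all four roots. If $\nu\le1-\delta$, then $V_{e(\pm1/5)}\le V-\frac{24}{25}\delta$, so the fifth roots of unity contribute negligibly. For even $n$ the remaining terms are positive, and Theorem \ref{thm:log} follows.

For the corollary we argue as in Hildebrand \cite{HiB}. Let $p\neq5$ and $x\ge p^{1/4}$. By Lemma \ref{tools}(v), the mean values of $\chi$ and $\chi\chi_5$ up to $x^{1+\eps}$ tend to $0$ for each fixed $\eps>0$. They therefore also do so when $\eps\to0$ slowly enough. Lemma \ref{tools}(iii) then gives
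\begin{equation}\label{munu}
\mu,\nu\to0\quad\text{as $n\to\infty$, uniformly for $p\neq5$ and $n\ge p^{1/2}$.}
\end{equation}
Thus $V\to1$, and Theorem \ref{thm:log} applies.
\end{proof}

\section{A closed formula for $n\ge p^2$}\label{sec:closed}

In this section and the next, all implied constants are absolute. Let $U_\pm(t)$ be the part of $\Psi(\pm e^{-t})$ with $k$ odd, so that
\begin{equation}\label{Udef}
U_+(t)=\sum_{m\ge1}\chi(m)\operatorname{artanh}(e^{-mt}),\qquad U_-(t)=2\chi(2)U_+(2t)-U_+(t).
\end{equation}
The functional equation \cite[Cor.~10.9]{MV} gives $L_0=0$ and $L_0'=\frac12\sqrt pL_1$ when $p\equiv1\pmod4$. When $p\equiv3\pmod4$ it gives
\begin{equation}\label{Lvals}
L_0=\frac{\sqrt pL_1}\pi,\qquad\frac{L_0'}{L_0}=\gamma+\log\frac{2\pi}p-\frac{L_1'}{L_1},\qquad L_{-2}=-\frac{p^{5/2}L_3}{2\pi^3},
\end{equation}
where $\gamma$ is Euler's constant. We also use the classical bounds $p^{-1/2}\ll L_1\ll\log p$ and $L_3\asymp1$.

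\begin{lemma}\label{expand}
Let $T=pt$ satisfy $0<|T|\le1$ and $|\arg T|\le\pi/4$, and put
\[
E=\frac{\sqrt pL_3T^2}{48\pi^3},\qquad Z=e^{-\pi^2/T}.
\]
Then $\Psi(\pm e^{-t})=\fc/t-\frac14\log p+U_\pm(t)+O(|T|)$. If $p\equiv3\pmod4$, then
\[
U_+-u_+=-E\big(1+O(|T|)\big),\qquad U_--u_-=(1-8\chi(2))E\big(1+O(|T|)\big).
\]
If $p\equiv1\pmod4$, then
\[
U_+-u_+=-\tfrac12\sqrt pZ^2\big(1+O(|Z|)\big),\qquad U_--u_-=-\chi(2)\sqrt pZ\big(1+O(|Z|)\big).
\]
\end{lemma}

\begin{proof}
Let $P(w)=-\sum_m\log(1-e^{-mw})$. The terms of $\Psi(\pm e^{-t})$ with $k$ even sum to $\frac12P(2t)-\frac12P(2T)$. The transformation law of the eta function gives
\[
P(w)=\frac{\pi^2}{6w}+\frac12\log\frac w{2\pi}+O(|w|)
\]
for bounded $w$ in the sector, and the first assertion follows. By \eqref{Udef}, it remains to prove the two formulae for $U_+$ in the range $|T|\le2$.

For $p\equiv3\pmod4$ we use
\[
U_+(t)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}(1-2^{-s-1})\zeta(s+1)\Gamma(s)L(s,\chi)t^{-s}\,ds
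\]
and move the path to $\Re s=-3$. The only poles in $\Re s\ge-3$ are at $0$ and $-2$, with residues $u_+(t)$ and $L_{-2}t^2/24=-E$. On the new line $L(s,\chi)\ll(p|s|)^{7/2}$, so the integral there is $O(\sqrt p\,|T|^3)$.

For $p\equiv1\pmod4$ and $t>0$, Poisson summation gives
\[
\frac1k\sum_{m\ge1}\chi(m)e^{-mkt}=\frac2{t\sqrt p}\sum_{j\ge1}\frac{\chi(j)}{k^2+(2\pi j/T)^2}.
\]
Sum over odd $k$, using $\sum_{k\text{ odd}}(k^2+b^2)^{-1}=\frac\pi{4b}\tanh\frac{\pi b}2$. The sums may be interchanged, since the tail $j>J$ is $O_{p,t}((k^2+J^2)^{-1})$ by partial summation. We obtain
\[
U_+(t)=\frac{\sqrt p}4\sum_{j\ge1}\frac{\chi(j)}j\tanh\frac{\pi^2j}T
=\frac{\sqrt pL_1}4-\frac{\sqrt p}2\sum_{j\ge1}\frac{\chi(j)}j\frac{Z^{2j}}{1+Z^{2j}}.
\]
The last expression continues analytically to $\Re t>0$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $p\ne5$, let $n\ge p^2$ exceed a suitable absolute constant, and put $\eta=(p+L_0^2)/\sqrt n$. Then, with real error terms,
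\[
\fp(n,\chi_p)=D\Big[e^{U_+(\tau)+O(\eta)}+(-1)^ne^{U_-(\tau)+O(\eta)}\Big].
\]
\end{proposition}

\begin{proof}
By \eqref{munu} and the proof of Theorem \ref{thm:main}, the principal roots are $\omega=\pm1$, and $t_\omega\sim\tau$. Write $F_\omega(t)=\fc/t+nt+R(t)$, and put $K=\sqrt p+L_0$. Then $K\tau=o(1)$ and $K^2\tau\asymp\eta$.

Lemma \ref{expand} shows that $R(t)-R(\tau)\ll K$ for $|t-\tau|\le\tau/2$. Hence $R'\ll K/\tau$ and $R''\ll K/\tau^2$ for $|t-\tau|\le\tau/4$. The saddle equation $\fc t_\omega^{-2}-\fc\tau^{-2}=R'(t_\omega)$ now gives $t_\omega-\tau\ll K\tau^2$. Since $\fc/t+nt=2\sqrt{\fc n}+n(t-\tau)^2/t$, we get
\[
F_\omega(t_\omega)=2\sqrt{\fc n}+R(\tau)+O(K^2\tau),\qquad F_\omega''(t_\omega)=2\fc\tau^{-3}\big(1+O(K\tau)\big).
\]
Finally $R(\tau)=-\frac14\log p+U_\pm(\tau)+O(\eta)$. Substitute these estimates in \eqref{main}.
\end{proof}

For fixed $p$ this recovers \eqref{Dform}, with $n^{-1/2}$ in place of $n^{-1/5}$.

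\section{Thresholds for the different residues modulo 8}\label{sec:mod8}

We now apply Lemma \ref{expand} with $t=\tau$, so that $T=\pi\sqrt{p(p-1)/(24n)}$.

\begin{proof}[Proof of Theorem \ref{thm:range}]
Suppose first that $\cE_p(n)$ is bounded. Then $T\to0$ and $\eta\to0$. Proposition \ref{prop:closed} therefore gives
\[
\fp(n,\chi_p)=e^{d_++o(1)}D_++(-1)^ne^{d_-+o(1)}D_-,\qquad d_\pm=U_\pm(\tau)-u_\pm(\tau).
\]
Lemma \ref{expand} evaluates $d_\pm$ as follows.
\begin{itemize}
\item If $p\equiv3\pmod4$, then $|d_\pm|\asymp\cE_p(n)$, and the signs of $d_\pm$ depend only on $p$ modulo $8$.
\item If $p\equiv1\pmod8$, then $D_+=D_-$, $d_+=o(1)$, and $d_-=-\cE_p(n)+o(1)$.
\item If $p\equiv5\pmod8$, then $d_+=-\frac12\cE_p(n)+o(1)$ and $d_-\ll p^{1/4}$. By Siegel's theorem, $D_-/D_+=\exp(-\sqrt pL_1)\le\exp(-p^{1/3})$ for large $p$. So both $D_-$ and $e^{d_-}D_-$ are $o(D_+)$.
\end{itemize}
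Since $\cE_p$ is decreasing, \eqref{Dform} holds uniformly for $n\ge N_p$ if $\cE_p(N_p)\to0$.

Conversely, suppose that $\cE_p(N_p)\ge2c>0$ for infinitely many $p$. For these $p$ we can choose $n\ge N_p$, of either parity, with $\cE_p(n)\to c$. In the last two cases \eqref{Dform} then fails. In the first case it fails for the parity that gives $d_+$ and $(-1)^nd_-$ the same sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Let $n\ge Cp^2$ with $C$ large, so that $T$ is small. Even $n$ are covered by Theorem \ref{thm:log} and \eqref{munu}. For odd $n$, Proposition \ref{prop:closed} and its proof give
\[
\fp(n,\chi_p)=M_1\big(1+O(n^{-1/2})\big)(1-e^{-\Lambda}),\qquad\Lambda=U_+(\tau)-U_-(\tau)+O(\eta).
\]
Put $H=\sqrt pL_1$. Then $1\ll H\ll p$, and so $\eta\ll TH$. It suffices to show that $\Lambda/H$ exceeds a positive constant in range (a) and is negative in range (b). We use Lemma \ref{expand} and \eqref{Lvals}.

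If $p\equiv7\pmod8$, then range (b) is empty, and
\[
\frac\Lambda H=\frac{\log2}\pi+\frac{6E}H\big(1+O(T)\big)+O(T)\ge\frac15.
\]

If $p\equiv5\pmod8$, then
\[
\frac\Lambda H=1-\frac Z{L_1}\big(1+O(Z)\big)+O(T),\qquad\log\frac1Z\asymp\frac{\sqrt n}p.
\]
For large $C$ we have $Z/L_1\le\frac14$ in range (a). In range (b) we have $\log(1/L_1)\ge C$ and $Z\ge L_1^{1/2}$, so $Z/L_1\ge4$.

If $p\equiv3\pmod8$, then
\[
\frac{\pi\Lambda}H=\log\frac{192n}{p(p-1)}+2\gamma-\frac{2L_1'}{L_1}-\frac{10\pi E}H\big(1+O(T)\big)+O(T),
\]
and $E/H\asymp p^2/(nL_1)$. Write $n=\lambda p^2\fw_p$. By the definition of $\fw_p$,
\[
\frac{\pi\Lambda}H=\log\lambda+\frac{1-\vartheta/\lambda}{\fw_pL_1}+O(1)
\]
for some positive $\vartheta\asymp1$. This exceeds $1$ for $\lambda\ge C$ and is negative for $\lambda\le1/C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:siegel}]
The first assertion follows from $L_1\gg p^{-1/2}$. For $p\equiv3\pmod8$, the definition of $\fw_p$ gives
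\[
e^{2L_1'/L_1}\le\fw_p\le\max\big(1/L_1,\,e^{1+2L_1'/L_1}\big).
\]
By Theorem \ref{thm:sign}, statement (i) is therefore equivalent to an upper bound $L_1'/L_1\le A'\log p$ for some $A'$. By \cite[Thm.~11.4]{MV}, we have $L_1'/L_1=(1-\beta)^{-1}+O(\log p)$ if $L(s,\chi)$ has an exceptional zero $\beta$, and $L_1'/L_1\ll\log p$ otherwise. So this upper bound is equivalent to (ii).
\end{proof}

\section{Cancellation for odd $n$}\label{sec:odd}

We now prove Theorem \ref{thm:odd}. We show that frequent cancellation would force
\[
\Delta(t)=\Psi(e^{-t})-\Psi(-e^{-t})=U_+(t)-U_-(t)
\]
to be exponentially small for $t\asymp N^{-1/2}$. This is incompatible with its size at $t\asymp1/p$.

Let $\sigma=\kappa/4$, and suppose that the theorem fails. By Theorem \ref{thm:log} and \eqref{munu}, only the lower bound for odd $n$ is in question. So for some $\eps>0$, along a sequence of pairs $(N,p)$, at least $\eps N$ odd $n\in[\eps N,N]$ are \emph{small}, meaning that $|\fp(n,\chi)|\le e^{(2-\eps)\sigma\sqrt n}$.

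Let $r>0$ be a small absolute constant. Choose an integer $x^2\asymp N$ such that $\gg x^2$ small $n$ satisfy $|n/x^2-1|\le r$. We may assume that the pairs $(x^2,p)$ form a standard sequence. By \eqref{munu} its principal roots are $\pm1$, and our $\sigma$ agrees with that of section \ref{sec:princ}. In this section $n=ux^2$ varies, and $c_1,c_2,\ldots$ are positive constants that may depend on $\eps$.

\emph{Step 1: cancellation spreads to all odd $n$ near $x^2$.} By \eqref{off}, for odd $n=ux^2$ we have $\fp(n,\chi)=I(u)+O(e^{(u+0.96)\sigma x})$, where
\[
I(u)=\frac1{2\pi ix}\int_{\sigma-iY}^{\sigma+iY}\big(\Phi(e^{-s/x})-\Phi(-e^{-s/x})\big)e^{usx}\,ds.
\]
Let $u$ be complex with $|u-1|\le10r$. By Proposition \ref{major}, the integrand has modulus at most $\exp(x\Re(\sigma^2/s+us)+o(x))$. Move the path to $s=(\sigma+iv)/\sqrt u$, $|v|\le Y$, on which
\[
\frac{\sigma^2}s+us=2\sigma\sqrt u-\frac{v^2\sqrt u}{\sigma+iv}.
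\]
For small $r$, the last fraction has nonnegative real part, and $\Re(\sigma^2/s+us)\le\frac32\sigma$ on the connecting segments. Hence $B(u)=I(u)e^{-2\sigma x\sqrt u}$ satisfies $|B(u)|\le e^{o(x)}$ on the disc $|u-1|\le10r$.

At the points of $[1-r,1+r]$ given by small $n$, we have $|B(u)|\le e^{-c_1x}$. Select $J=\lfloor\delta x\rfloor$ of these points with gaps $\gg1/J$, and interpolate $B$ at them. On $[1-r,1+r]$, the $j$th Lagrange basis polynomial has modulus at most $(c_2J)^{J-1}/((j-1)!(J-j)!)$. These moduli therefore sum to at most $e^{c_3J}$, where $c_3$ is independent of $\delta$. Hermite's remainder formula on the circle $|u-1|=10r$ now gives
\[
|B(u)|\le e^{c_3J-c_1x}+(2/9)^Je^{o(x)}\qquad(1-r\le u\le1+r).
\]
Fixing $\delta$ small, we conclude that
\begin{equation}\label{allsmall}
|\fp(n,\chi)|\le e^{2\sigma\sqrt n-c_4x}\qquad\text{for all odd $n$ with }|n/x^2-1|\le r.
\end{equation}

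\emph{Step 2: $\Delta$ is small near $\sigma/x$.} Consider
\[
\Phi(e^{-s/x})-\Phi(-e^{-s/x})=2\sum_{n\text{ odd}}\fp(n,\chi)e^{-ns/x}.
\]
We bound the coefficients by \eqref{allsmall} when $|u-1|\le r$, by Theorem \ref{thm:log} and \eqref{munu} for the other $u\in[\frac1{100},100]$, and by $\fp(n,1)\le e^{4\sigma\sqrt n}$ elsewhere. Since $2\sqrt u-u=1-(\sqrt u-1)^2$, the sum is $O(e^{(\sigma-c_5)x})$ for $s$ in a fixed disc about $\sigma$.

On a smaller fixed disc, Proposition \ref{major} gives $|\Phi(-e^{-s/x})|\ge e^{(\sigma-c_5/2)x}$. On that disc, therefore, $e^{\Delta(s/x)}-1\ll e^{-c_5x/2}$. As $\Delta$ is real at the center, it follows that $\Delta(s/x)\ll e^{-c_5x/2}$ there.

\emph{Step 3: the contradiction.} Trivially $|\Delta(t)|\le4/\Re t$. Hence $W(w)=\Delta(1/w)/(4w^2)$ has modulus at most $1$ on the halfplane $\Re w>1$. Map this halfplane onto the unit disc by
\[
b(w)=\frac{w-w_0}{w+w_0-2},\qquad w_0=x/\sigma.
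\]
By Step 2, $|W|\le e^{-c_6x}$ where $|b|\le c_7$. The three circles theorem then gives $\log|W(w)|\le-c_8x(1-|b(w)|)$ throughout the halfplane. For real $w\asymp p$ we have $1-|b(w)|\asymp\min(p/x,x/p)$, and so
\[
\log|\Delta(1/w)|\le O(\log p)-c_9\min(p,x^2/p)\longrightarrow-\infty.
\]
On the other hand, let $t=c/p$ with $c$ a small absolute constant. Since $u_+-u_-$ is an affine function of $\log t$, Lemma \ref{expand} gives
\[
|\Delta(t)-2\Delta(2t)+\Delta(4t)|\gg\sqrt p.
\]
This contradiction proves Theorem \ref{thm:odd}.\qed

\appendix
\section{The computations for Proposition \ref{major}}

Here we verify \eqref{claim}. Recall that $q\ge3$ and $V\ge1$.

\subsection*{Constant $p$}
In this case $\nu=1$ if $p=5$, and $\nu=0$ otherwise. By \cite[Prop.~4.1]{DL}, $V(a/q)$ equals $(2,q)^2/q^2\le\frac14$ if $p\nmid q$, and it is negative if $2p\mid q$. If $q$ is an odd multiple of $p$, then
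\[
V(a/q)=\big(\chi(a)G(1,\chi)W_p-1\big)\frac p{q^2},\qquad 0<W_p=\frac1{\fc}\sum_{k\text{ odd}}\frac{\chi(k)}{k^2}\le3\Big(1+\frac1p\Big).
\]
There are four cases.
\begin{itemize}
\item For $p\equiv1\pmod4$ with $p\ge13$, this is real and at most $W_p/\sqrt p<0.9$.
\item For $p\equiv3\pmod4$ with $p\ge7$, its real part is negative, so $\cR(V(a/q))\le W_p/(2\sqrt p)<0.65$.
\item For $p=3$ we have $W_3<36/\pi^2$, so $\cR(V(a/q))\le\big(\sqrt{1+3W_3^2}-1\big)/6<0.9$.
\item For $p=5$ we have $L(2,\chi_5)=4\pi^2/(25\sqrt5)$, so $V(a/q)=5(6\chi(a)-1)/q^2$. This is $1$ at $\pm\frac15$ and at most $\frac19$ elsewhere.
\end{itemize}

\subsection*{The local factors when $p\to\infty$}
Now $f(\ell)=\pm1$ for all $\ell$. In \eqref{Vform}, factor $\xi=\prod\xi_\ell$ over the prime powers $\ell^j\,\|\,q$. Put $\eps_\ell=\prod_{\ell'\ne\ell}\xi_{\ell'}(\ell)$ and $h=h_\ell=\eps_\ell f(\ell)$. For odd $\ell$ let
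\[
b_\ell=(1-\ell^{-2})\sum_{i\ge0}\frac{\eps_\ell^i}{\ell^{2i}}\sum_{r\ge0}\frac{h^r}{\ell^r}\,\frac{G(\ell^{i+r},\xi_\ell)}{\ell^j},
\]
and let $b_2$ be the inner sum with $i=0$. By the Chinese remainder theorem,
\begin{equation}\label{local}
V(a/q)=\frac{(2,q)^2}{q^2}+3\theta\rho\prod_{\ell\mid q}b_\ell,\qquad
\rho=\pm\frac{\sum_{(k,2q)=1}\xi(k)k^{-2}}{\sum_{(k,2q)=1}k^{-2}}.
\end{equation}
Here $|\rho|\le1$, and $\rho=\eps_\ell=1$ if $\xi$ is principal. The product is real for even $\xi$ and purely imaginary for odd $\xi$.

If $\xi_\ell$ is principal, the Gauss sums are Ramanujan sums, and the inner sum equals
\begin{equation}\label{inner}
\Big(\frac h\ell\Big)^{j-1-i}\frac{h-1}{\ell-h}\quad(i<j),\qquad\qquad\frac{\ell-1}{\ell-h}\quad(i\ge j).
\end{equation}
Hence $|b_2|\le\frac43\,2^{-j}$, and $|b_\ell|\le2\ell^{-j}-\ell^{-2j}$ for odd $\ell$.

If $\xi_\ell$ has conductor $\ell^c>1$, then $|G(\ell^v,\xi_\ell)|$ equals $\ell^{j-c/2}$ for $v=j-c$ and vanishes otherwise. Hence $|b_2|\le2^{-j/2}$. For odd $\ell$ we have $c=1$, and $|b_\ell|\le\ell^{1/2-j}(1+\ell^{-1})(1-\ell^{-j})$.

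We obtain the following upper bounds for $|b_\ell|$.
\[
\begin{array}{l|ccccccc}
\ell^j&2&3&4&5&7&8&\ge9\\\hline
\xi_\ell\text{ principal}&2/3&5/9&1/3&0.36&0.27&1/6&0.23\\
\xi_\ell\text{ nonprincipal}&&0.514&1/2&0.43&0.371&0.354&0.3
\end{array}
\]

\subsection*{The case analysis when $p\to\infty$}
If $\xi$ is odd, some $\xi_\ell$ is nonprincipal. Then $V(a/q)$ has real part in $[0,\frac14]$ and imaginary part at most $1.542$ in modulus. So $\cR(V(a/q))<0.91$.

Now let $\xi$ be even, so that $V(a/q)$ is real. We claim that $\prod|b_\ell|\le0.3$ for $q=7$ and for $q\ge9$.
\begin{itemize}
\item For prime powers this is read from the table, $\xi$ being principal when $q=7$.
\item If $2\,\|\,q$, the product is at most $\frac23\cdot0.43$.
\item For any other $q$ with at least two prime factors, it is at most $\frac59\cdot\frac12$.
\end{itemize}
For these $q$, therefore, $V(a/q)\le\frac1{25}+0.9<\frac{19}{20}$.

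It remains to treat $q\in\{3,4,5,6,8\}$, where we use $-\frac23\le\theta\le1$. Suppose first that $\xi$ is principal. For odd $\ell\,\|\,q$, formula \eqref{inner} gives $b_\ell=\ell^{-2}$ if $f(\ell)=1$. If $f(\ell)=-1$, it gives $b_3=-\frac7{18}$ and $b_5=-\frac{22}{75}$. Then \eqref{local} yields the following.
\begin{itemize}
\item For $q=3$, the value $V(a/q)$ is $\frac19+\frac13\theta$ or $\frac19-\frac76\theta$. Both are at most $\frac89$.
\item For $q=5,6,8$, it is at most $\frac{23}{25},\frac89,\frac9{16}$, respectively.
\item For $q=4$, it equals $\frac14$ if $f(2)=1$. If $f(2)=-1$, it equals $\frac14+\theta$, and \eqref{classes} gives $\mu=\theta/3$. Then $V(a/4)\le\frac58(1+\theta)=\frac58V_1\le\frac58V$.
\end{itemize}

Only two nonprincipal even real characters remain, and for these we evaluate \eqref{Vform} directly.
\begin{itemize}
\item If $q=8$, then $L(2,\xi)=\pi^2/(8\sqrt2)$, and $V(a/8)=\frac1{16}+\frac34\xi(a)\theta\le\frac{13}{16}$.
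\item If $q=5$, then $\xi=\chi_5$. This case occurs exactly when $\nu\ne0$, and then $\theta=\nu$. We find $V(a/5)=(1+24\chi_5(a)\nu)/25$. For $a=\pm1$ this is the value in \eqref{claim}, and for $a=\pm2$ it is at most $\frac{17}{25}$.
\end{itemize}
This completes the proof of \eqref{claim}.

\end{document}
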